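\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amsthm,amsfonts,cite}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Convergence of MIMO Multi-Agent Systems to Network Optima Using Time Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the convergence theorem of Sharf and Zelazo for diffusively coupled networks of maximal equilibrium-independent cyclically monotone passive (MEICMP) systems. It asserts that such a network converges to the solutions of two dual network optimization problems. The theorem is false as printed, and we give counterexamples with two agents. We prove a corrected version, for arbitrary dynamic controllers, from a single dissipation inequality. On the network the total supply rate is affine in the signals, so it can be averaged over time, and the averages of a bounded trajectory accumulate only at optimal solutions. Convergence of the outputs follows under hypotheses that are necessary for the printed conclusion. A short further argument gives convergence of the inputs and controller states under explicit conditions.
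\end{abstract}

\section{Introduction and Motivation}

In many multi-agent systems, each agent reacts only to the differences between its output and those of its neighbors. Passivity suits these networks because it can be checked one component at a time \cite{Arcak}. The equilibrium of a network is rarely known beforehand, which led Hines, Arcak and Packard to require passivity at all equilibria \cite{HAP}. B\"urger, Zelazo and Allg\"ower then allowed the steady-state relation of a single-input single-output system to be any maximal monotone curve. They identified the steady-states of the network with the solutions of an optimal flow problem and an optimal potential problem \cite{BZA}.

Sharf and Zelazo carried this theory to multi-input multi-output (MIMO) systems by means of cyclic monotonicity \cite{SZ}. Their main result, Theorem~4 in the arXiv numbering, makes the following claim.
\begin{quote}
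If the agents are output-strictly MEICMP and the controllers are MEICMP, then the agent inputs $u$ and outputs $y$, the controller outputs $\mu$ and the controller states $\eta$ converge. The limits of the signals are dual optimal solutions of the two problems.
\end{quote}
Versions of this statement underlie later work on model-free control and on fault detection \cite{SKZA,Faults}.

The proof in \cite{SZ}, like that in \cite{BZA}, finds a steady-state by optimization and then studies the dynamics. It reduces the steady-state equations to two inclusions, matches these with optimality conditions by subdifferential calculus, asserts that optimal solutions exist, and invokes a convergence theorem from \cite{BZA}. It is written out only for integrator controllers, and the general case is described as more involved. We know of no shorter proof.

The claim cannot be proved as printed, because it is false. There may be no steady-state, and even when there is one, $u$, $\mu$ and $\eta$ may fail to converge. We therefore prove a corrected statement, and we reverse the order of the argument: the steady-state is obtained from the trajectory. This removes the inclusions, the sum and chain rules for subdifferentials, and any appeal to a duality or existence theorem. Our contributions are these.
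\begin{itemize}
\item For arbitrary MEICMP controllers, we show that optimal solutions exist, that $y$ converges to the optimal potential, and that the time averages of $(u,\mu)$ accumulate only at optimal flows (Theorem~\ref{thm:main}). We add only that the signals are bounded and $y$ is uniformly continuous. Both properties are consequences of the printed conclusion, so no trajectory for which the claim is true is excluded.
\item For bounded states, strictly monotone agents and positive definite controller storage, we show that the entire printed conclusion holds if and only if $\dot\eta\to0$ (Theorem~\ref{thm:state}). For integrator controllers this last condition is automatic.
\item We give examples that refute the printed claim and show why the additional conditions are needed.
\end{itemize}

The tools have classical origins. Averaging a trajectory and testing the average against a maximal monotone relation comes from the ergodic theory of contraction semigroups \cite{BB,PS}, and our choice of test point is Minty's \cite{Minty}. In that theory the vector field is monotone. Here it need not be, and we use instead Tellegen's orthogonality, which is known to survive time averaging \cite{PSD}. The step from a steady-state to convergence of $y$ is the one in \cite{BZA}, and Theorem~\ref{thm:state} adapts an argument of Opial \cite{Opial}. No result of \cite{SZ} or \cite{BZA} is assumed.

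Section~\ref{sec:model} fixes the model. Section~\ref{sec:main} contains the proofs, and Section~\ref{sec:ex} the counterexamples.

\paragraph*{Preliminaries}
Let $\G=(\V,\EE)$ be a finite graph with oriented edges. Its incidence matrix $E$ has $E_{ie}=-1$ and $E_{je}=1$ for $e=(i,j)$, and zeros elsewhere. We put $\E=E\otimes\mathrm{Id}_d$. Constant vectors carry a superscript, as in $y^\circ$. For a closed proper convex function $F:\R^n\to\R\cup\{+\infty\}$, we write $\partial F$ for its subdifferential and $F^\star$ for its conjugate, so that $F^{\star\star}=F$. We use three textbook facts.
\begin{itemize}
\item[(F)] $F(a)+F^\star(b)\ge a^Tb$. Equality holds if and only if $b\in\partial F(a)$, and if and only if $a\in\partial F^\star(b)$ \cite[Thm.~23.5]{Rock}.
\item[(M)] Every $c\in\R^n$ can be written as $a+b$ with $b\in\partial F(a)$. One takes $a$ to minimize $F(a)+\frac12\|a-c\|^2$ (Moreau; see \cite[Thm.~31.5]{Rock}).
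\item[(B)] If $g:[0,\infty)\to\R$ is uniformly continuous and $\int_0^Tg$ has a finite limit as $T\to\infty$, then $g(t)\to0$ (Barbalat; see \cite[Lemma~8.2]{Khalil}).
\end{itemize}

\section{Diffusively Coupled Networks and Passivity}\label{sec:model}

This section recalls the setting of \cite{SZ}.

\subsection{The Network Model}
Each node $i$ carries an agent and each edge $e$ a controller,
\[
\Sigma_i:\begin{cases}\dot x_i=f_i(x_i,u_i)\\ y_i=h_i(x_i,u_i),\end{cases}
\quad
\Pi_e:\begin{cases}\dot\eta_e=\phi_e(\eta_e,\zeta_e)\\ \mu_e=\psi_e(\eta_e,\zeta_e),\end{cases}
\]
with inputs and outputs in $\R^d$. The four maps are continuous, and constant exogenous inputs are absorbed into them. Symbols without an index denote stacked quantities. The network $(\Sigma,\Pi,\G)$ is closed by
\begin{equation}\label{eq:loop}
\zeta=\E^Ty,\qquad u=-\E\mu .
\end{equation}
A \emph{trajectory} is a solution on $[0,\infty)$ with $C^1$ \emph{states} $x,\eta$ and continuous \emph{signals} $u,y,\zeta,\mu$.

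\subsection{Passivity and Cyclic Monotonicity}
For a system $\dot x=f(x,u)$, $y=h(x,u)$, the \emph{steady-state relation} is the set of pairs $(u^\circ,h(x^\circ,u^\circ))$ with $f(x^\circ,u^\circ)=0$. The system is \emph{passive} with respect to such a pair $(u^\circ,y^\circ)$ if there are a $C^1$ storage function $S\ge0$ and a number $\rho\ge0$ such that, for all $x$ and $u$,
\begin{equation}\label{eq:passive}
\dot S\le-\rho\|y-y^\circ\|^2+(u-u^\circ)^T(y-y^\circ).
\end{equation}
Here $\dot S=\nabla S(x)^Tf(x,u)$. Passivity is \emph{output-strict} if $\rho>0$. Both $S$ and $\rho$ may depend on the pair.

A relation is \emph{cyclically monotone} if $\sum_{j=1}^N y_j^T(u_j-u_{j-1})\ge0$ for all of its pairs $(u_1,y_1),\dots,(u_N,y_N)$, where $u_0=u_N$. It is \emph{maximal} if no larger relation has this property.

\begin{defn}[\cite{SZ}]
A system is \emph{(output-strictly) MEICMP} if its steady-state relation is maximal cyclically monotone and the system is (output-strictly) passive with respect to each pair in that relation.
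\end{defn}

Throughout Section~\ref{sec:main}, \emph{the agents are output-strictly MEICMP and the controllers are MEICMP}. Their steady-state relations are denoted by $k_i$ and $\gamma_e$. Maximal cyclically monotone relations are exactly the subdifferentials of closed proper convex functions \cite[Thm.~24.9]{Rock}. Hence $k=\partial K$ and $\gamma=\partial\Gamma$, with $K(u)=\sum_iK_i(u_i)$ and $\Gamma(\zeta)=\sum_e\Gamma_e(\zeta_e)$. These functions define the optimal flow and optimal potential problems,
\begin{align}
&\min\ K(u)+\Gamma^\star(\mu)&&\text{s.t. } u=-\E\mu,\tag{OFP}\\
&\min\ K^\star(y)+\Gamma(\zeta)&&\text{s.t. } \zeta=\E^Ty.\tag{OPP}
\end{align}
Optimal solutions of the two problems are called \emph{dual} if their costs add up to zero.

\section{Time Averages and Cooperative Control}\label{sec:main}

We first put the steady-states in a compact form. We then obtain one by averaging, and finally prove convergence.

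\subsection{Steady-States and Network Optimization}
Group the variables as
\[
v=(u,\mu),\qquad w=(y,\zeta),\qquad F(v)=K(u)+\Gamma^\star(\mu).
\]
Let $L$ be the subspace $\{v:u=-\E\mu\}$. Its orthogonal complement is $L^\perp=\{w:\zeta=\E^Ty\}$, so \eqref{eq:loop} reads $v\in L$, $w\in L^\perp$. Problem (OFP) minimizes $F$ over $L$, and (OPP) minimizes $F^\star$ over $L^\perp$. As $F$ is separable, $w\in\partial F(v)$ means that $(u,y)\in k$ and $(\zeta,\mu)\in\gamma$. Thus a \emph{steady-state} of the network is a pair
\[
(v^\circ,w^\circ)\in L\times L^\perp\quad\text{with}\quad w^\circ\in\partial F(v^\circ).
\]
The next statement is \cite[Thm.~3]{SZ}. We use the classical argument of network equilibrium theory \cite[Ch.~8]{RockNet}.

\begin{prop}\label{prop:opt}
The steady-states are exactly the pairs of dual optimal solutions of (OFP) and (OPP).
\end{prop}
\begin{proof}
On $L\times L^\perp$, (F) gives $F(v)+F^\star(w)\ge v^Tw=0$, with equality exactly at the steady-states. A pair that attains equality minimizes each of the two terms.
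\end{proof}

\subsection{Obtaining a Steady-State from a Trajectory}
Take any $a=(u^\circ,\mu^\circ)$ and $b=(y^\circ,\zeta^\circ)$ with $b\in\partial F(a)$. They need not satisfy \eqref{eq:loop}. Adding the inequalities \eqref{eq:passive} of all agents and controllers gives
\begin{equation}\label{eq:key}
\dot V\le-\rho\|y-y^\circ\|^2+(v-a)^T(w-b),
\end{equation}
where $V(x,\eta)\ge0$ is the sum of the storage functions and $\rho=\min_i\rho_i>0$. We will use \eqref{eq:key} once to find a steady-state and once to converge to it.

\begin{lem}\label{lem:avg}
Along a trajectory, let $(\bar v_n,\bar w_n)$ be the average of $(v,w)$ over $[t_n,t_n+T_n]$. Suppose that $T_n\to\infty$ and that the states at the times $t_n$ are bounded. If $(\bar v_n,\bar w_n)\to(v^\circ,w^\circ)$, then $(v^\circ,w^\circ)$ is a steady-state.
\end{lem}
\begin{proof}
Averages and limits stay in the subspace $L\times L^\perp$, so $(v^\circ,w^\circ)$ lies in it. By (M), choose $b\in\partial F(a)$ with $a+b=v^\circ+w^\circ$. Since $v^Tw=0$, the last term of \eqref{eq:key} equals the affine expression $a^Tb-a^Tw-b^Tv$. Averaging \eqref{eq:key} and using $V\ge0$, we get
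\[
-\frac{V(x(t_n),\eta(t_n))}{T_n}\le a^Tb-a^T\bar w_n-b^T\bar v_n .
\]
The left side tends to zero. Because $v^\circ\perp w^\circ$, the right side tends to
\[
(v^\circ-a)^T(w^\circ-b)=-\|v^\circ-a\|^2 .
\]
Therefore $v^\circ=a$ and $w^\circ=b$, so $w^\circ\in\partial F(v^\circ)$.
\end{proof}

\subsection{Convergence of the Signals}

\begin{thm}\label{thm:main}
Consider a trajectory of $(\Sigma,\Pi,\G)$ whose signals are bounded and whose output $y$ is uniformly continuous. Then:
\begin{itemize}
\item[i)] (OFP) and (OPP) have dual optimal solutions;
\item[ii)] $(y(t),\zeta(t))$ converges to the solution $(y^\circ,\zeta^\circ)$ of (OPP), which is unique;
\item[iii)] as $T\to\infty$, every accumulation point of $\frac1T\int_0^T(u,\mu)\,dt$ is a solution of (OFP) dual to $(y^\circ,\zeta^\circ)$. In particular, so is $\lim_{t\to\infty}(u(t),\mu(t))$ whenever it exists.
\end{itemize}
\end{thm}
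\begin{proof}
The averages of $(v,w)$ over $[0,T]$ are bounded, so they have accumulation points. Each of them is a steady-state by Lemma~\ref{lem:avg} with $t_n=0$, and is dual optimal by Proposition~\ref{prop:opt}. This proves i).

Now let $(a,b)$ in \eqref{eq:key} be any steady-state. Then $v-a\in L$ and $w-b\in L^\perp$, so
\begin{equation}\label{eq:decay}
\dot V\le-\rho\|y-y^\circ\|^2 .
\end{equation}
Hence $\int_0^\infty\|y-y^\circ\|^2dt<\infty$. By (B), $y\to y^\circ$, and so $w\to b$. Every solution of (OPP) has the same cost as $b$, so it forms a steady-state with $a$ and also equals $\lim w$. This proves ii), and iii) follows from the first paragraph.
\end{proof}

\begin{rem}\label{rem:hyp}
A continuous function on $[0,\infty)$ with a finite limit is bounded and uniformly continuous. The hypotheses of Theorem~\ref{thm:main} are therefore necessary for the conclusion claimed in \cite{SZ}.

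They are also easy to check. Suppose that the signals are continuous functions of the states, as happens when the agents or the controllers have no direct feedthrough. Then bounded states suffice, because they have bounded derivatives. If moreover the storage functions are radially unbounded, then all trajectories are bounded as soon as a steady-state exists, by \eqref{eq:decay}. Otherwise none is bounded, by part i).
\end{rem}

\subsection{Convergence of the Controller States}
It remains to pass from the averages of $u$ and $\mu$ to their values, and to treat $\eta$. Example~\ref{ex:osc} below shows that this needs more than Theorem~\ref{thm:main} assumes. We use the following conditions.
\begin{itemize}
\item[(a)] The states $x(t)$ and $\eta(t)$ are bounded.
\item[(b)] Each $k_i$ is strictly monotone: $(u'-u'')^T(y'-y'')>0$ for any two of its pairs with $u'\ne u''$.
\item[(c)] For each equilibrium $(\eta_e^\circ,\zeta_e^\circ)$ of each controller, the storage function of the corresponding steady-state pair can be chosen to vanish at $\eta_e^\circ$ and nowhere else.
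\end{itemize}
Condition (b) holds for the strictly cyclically monotone agents of \cite{SZ}, by taking cycles of length two. Condition (c) is the usual positive definiteness of storage functions.

\begin{thm}\label{thm:state}
In the setting of Theorem~\ref{thm:main}, assume (a)--(c). Then $u$, $y$, $\mu$ and $\eta$ all converge if and only if $\dot\eta(t)\to0$. In that case the limits of $(u,\mu)$ and $(y,\zeta)$ are dual optimal solutions of (OFP) and (OPP).
\end{thm}
\begin{proof}
If $\eta$ converges, then $\dot\eta=\phi(\eta,\zeta)$ has a limit, which must be zero.

Conversely, let $\dot\eta\to0$, and let $\eta^1=\lim\eta(t_n)$, with $t_n\to\infty$, be an accumulation point. Then $\phi(\eta^1,\zeta^\circ)=0$. Choose $T_n\to\infty$ so slowly that $T_n\sup_{t\ge t_n}\|\dot\eta(t)\|\to0$. Uniformly on $[t_n,t_n+T_n]$, we have $\eta\to\eta^1$ and hence $\mu\to\mu^1:=\psi(\eta^1,\zeta^\circ)$. By Lemma~\ref{lem:avg}, $(-\E\mu^1,\mu^1)$ and $(y^\circ,\zeta^\circ)$ form a steady-state. By (b), $-\E\mu^1$ is the only vector $u^\circ$ with $(u^\circ,y^\circ)\in k$, so it does not depend on $\eta^1$.

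Let $\eta^2$ be any accumulation point, with corresponding output $\mu^2$. Let $S$ be the agents' total storage for $(u^\circ,y^\circ)$, and let $W^j$ be the controllers' total storage given by (c) at $\eta^j$. By \eqref{eq:decay}, both $S+W^1$ and $S+W^2$ are nonincreasing along the trajectory, so both converge. Their difference $W^1(\eta(t))-W^2(\eta(t))$ converges as well. Computing its limit along sequences leading to $\eta^1$ and to $\eta^2$ gives
\[
-W^2(\eta^1)=W^1(\eta^2).
\]
Storage functions are nonnegative, so $W^1(\eta^2)=0$, and $\eta^1=\eta^2$ by (c). Thus $\eta$ converges, and with it $\mu=\psi(\eta,\zeta)$ and $u=-\E\mu$. Theorem~\ref{thm:main} identifies the limits.
\end{proof}

\begin{rem}\label{rem:semi}
If the words ``and nowhere else'' are dropped from (c), then $\dot\eta\to0$ still implies that $u$ and $\mu$ converge. Indeed, $W^1(\eta^2)=0$ forces $\nabla W^1(\eta^2)=0$, so \eqref{eq:passive} gives $(\zeta-\zeta^\circ)^T(\psi(\eta^2,\zeta)-\mu^1)\ge0$ for all $\zeta$. Letting $\zeta$ approach $\zeta^\circ$ from every direction yields $\mu^2=\mu^1$.
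\end{rem}

We now specialize to the two kinds of controller that appear in \cite{SZ}.

\begin{cor}\label{cor:full}
In the setting of Theorem~\ref{thm:main}, the signals and $\eta$ converge, and the limits of the signals are dual optimal, in each of the following cases.
\begin{itemize}
\item[i)] The state of each controller converges whenever its input does, as for $\dot\eta_e=-\eta_e+\zeta_e+\mathrm{const}$.
\item[ii)] Conditions (a) and (b) hold, and $\dot\eta_e=\zeta_e$, $\mu_e=\nabla P_e(\eta_e)$ with $P_e$ strictly convex and $C^1$.
\end{itemize}
\end{cor}
\begin{proof}
Case i) follows from Theorem~\ref{thm:main} alone, since $\zeta$ converges. In case ii), every steady-state has $\zeta^\circ=0$, so $\dot\eta=\zeta\to0$. The storage function $P_e(\eta_e)-P_e(\eta_e^\circ)-\nabla P_e(\eta_e^\circ)^T(\eta_e-\eta_e^\circ)$ satisfies (c), so Theorem~\ref{thm:state} applies.
\end{proof}

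\section{Examples of Non-Convergent MEICMP Networks}\label{sec:ex}

Each of the three examples satisfies the hypotheses of \cite[Thm.~4]{SZ} and violates its conclusion. We take $d=1$ and a single edge $(1,2)$, so that $\zeta=y_2-y_1$ and $u_1=-u_2=\mu$. The first and third examples use the integrator
\begin{equation}\label{eq:int}
\dot\eta=\zeta,\qquad\mu=\eta,
\end{equation}
which belongs to the class treated in the proof in \cite{SZ}. It is MEICMP, with $\gamma=\{0\}\times\R$ and storage $\frac12(\eta-\mu^\circ)^2$.

\subsection{A Network Without Steady-States}
\begin{exam}\label{ex:none}
Let $\dot x_i=-x_i+u_i$ and $y_i=\tanh x_i+c_i$, with $c_1=0$ and $c_2=3$. The relation $k_i$ is the graph of $\tanh+c_i$, the derivative of a strictly convex function. The storage $S=\int_{u^\circ}^{x}(\tanh s-\tanh u^\circ)\,ds$ satisfies
\[
\dot S=(y-y^\circ)(u-u^\circ)-(y-y^\circ)(x-u^\circ).
\]
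Since $\tanh$ is increasing and $1$-Lipschitz, \eqref{eq:passive} holds with $\rho=1$. With the controller \eqref{eq:int}, we have $\dot\eta=y_2-y_1>1$ at all times. So there is no steady-state, and $\eta$, $\mu$ and $u$ diverge along every trajectory.
\end{exam}

\subsection{Bounded Networks That Do Not Settle}
\begin{exam}\label{ex:osc}
Let both agents and the controller be
\[
\Sigma_i:\begin{cases}\dot p=y-q,\quad \dot q=p\\ y=u-p,\end{cases}
\quad
\Pi:\begin{cases}\dot\alpha=\zeta-\beta,\quad\dot\beta=\alpha\\ \mu=\alpha.\end{cases}
\]
Here $k_i$ is the identity and $\gamma=\R\times\{0\}$. The functions $\frac12p^2+\frac12(q-u^\circ)^2$ and $\frac12\alpha^2+\frac12(\beta-\zeta^\circ)^2$ satisfy \eqref{eq:passive} with equality, for $\rho=1$ and $\rho=0$ respectively. The only steady-state is zero. However,
\[
(p_1,q_1)=-(p_2,q_2)=(\alpha,\beta)=(\cos t,\sin t)
\]
is a trajectory, with $y\equiv0$ and $u_1=\mu=\cos t$. Conditions (a)--(c) hold, and none of $u$, $\mu$, $\eta$ converges. Thus the averages in Theorem~\ref{thm:main} cannot be replaced by values, and the condition $\dot\eta\to0$ is not automatic.
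\end{exam}

The proof in \cite{SZ} passes directly from $\dot\eta\to0$ to convergence of $\eta$. The last example shows that this step fails without (b).

\begin{exam}\label{ex:drift}
Use the controller \eqref{eq:int}, and let both agents be
\[
\dot q=\sigma^2r,\quad \dot r=\sigma^2(u-q)-\sigma^4r,\quad\dot\sigma=-\tfrac12\sigma^3,
\]
with $y=\sigma^2r$. The equilibria are the points with $\sigma=0$, so $k_i=\R\times\{0\}$. The storage $S=\frac12((q-u^\circ)^2+r^2+\sigma^2)$ satisfies
\[
\dot S=(u-u^\circ)y-y^2-\tfrac12\sigma^4,
\]
so the agents are output-strictly MEICMP.

There are trajectories with $\sigma_1^2=\sigma_2^2=1/(1+t)$, $(q_1,r_1)=-(q_2,r_2)=(q,r)\neq0$ and $\eta=-2q$. In the time variable $\tau=\log(1+t)$, they obey
\[
q'=r,\qquad r'=-3q-e^{-\tau}r .
\]
The function $H=3q^2+r^2$ satisfies $-2e^{-\tau}H\le H'\le0$, so $e^{-2}H(0)\le H\le H(0)$. Hence the trajectory is bounded, and $\dot\eta=-2r/(1+t)\to0$. If $q$ converged, (B) would give $r\to0$. Then $r'\to-3\lim q$, which forces $\lim q=0$ and contradicts the lower bound on $H$. So $\eta$, $\mu$ and $u$ do not converge, although (a) and (c) hold.
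\end{exam}

\begin{rem}
Convergence of $\eta$ also fails without (c). Take the network of Example~\ref{ex:osc} at rest, and append to its controller the decoupled states $\dot\xi_1=-\sigma^2\xi_2$, $\dot\xi_2=\sigma^2\xi_1$, $\dot\sigma=-\frac12\sigma^3$. The signals, relations and storage functions are unchanged. The solution $\sigma^2=1/(1+t)$, $\xi=(\cos\tau,\sin\tau)$, with $\tau=\log(1+t)$, is bounded and has vanishing velocity, but it has no limit.
\end{rem}

\section{Conclusion}
The link between MEICMP networks and network optimization follows from one dissipation inequality and the orthogonality of flows and potentials. Averaging the inequality produces a steady-state, and writing it at that steady-state gives convergence of the outputs. This needs only hypotheses that the conclusion of \cite[Thm.~4]{SZ} itself implies. Convergence of the inputs and controller states is false in general, and we proved it under the conditions of Theorem~\ref{thm:state} or Corollary~\ref{cor:full}. Conditions (a)--(c) need not hold along every convergent trajectory, and it would be useful to find weaker ones that can still be checked one component at a time.

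\end{document}
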